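\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pN}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\least}{\operatorname{least}}

\title{Least elements of exhaustible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A set of higher-type functionals is \emph{exhaustible} if one can
  decide whether a continuous predicate holds throughout it, and
  \emph{searchable} if one can also compute witnesses. Escard\'o
  proved that a non-empty exhaustible set of total functionals, closed
  under total equivalence, is searchable and co-semi-decidable, and
  that up to total equivalence it is a computable retract, a
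  computable image of the Cantor space, and computably homeomorphic to
  an exhaustible subset of the Baire space. We give a short proof of
  the whole theorem, at all simple types and uniformly in the
  quantifier. All five conclusions come from one algorithm, which
  finds a lexicographically least element by means of two nested
  quantifications. The proof needs neither the topology of the
  Kleene--Kreisel spaces nor a modulus of continuity. Compactness of
  exhaustible sets, on which the original argument rests, becomes a
  corollary.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
We are concerned with the following problem of reducing search to
decision:
\begin{quote}
  \em Suppose that we can tell, for any property $p$, whether some
  member of a set $K$ has it. Can we then \emph{produce} such a member?
\end{quote}
For a set of numbers, one tries the candidates in turn. For a set of
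sequences, one builds a candidate term by term, and has to show that it
belongs to the set. For a set of functionals there is a further
obstacle. A functional is determined by its values on a dense sequence
of arguments, and these values can again be chosen one at a time, but
the result has to be evaluated at arguments outside the sequence.

Escard\'o \cite[Theorem~6.3]{E08} showed that the answer is positive
for sets of total continuous functionals of any simple type, and
established four further properties of such sets along the way. He
overcomes the obstacle by showing that $K$ is compact in the
Kleene--Kreisel topology. It follows that finitely many of the chosen
values determine the value at any given argument, and his algorithm
searches for how many are needed.

We prove the same theorem, with the same hypotheses and uniformity
(Theorem~\ref{main}), without approximating the member to be
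produced. Code the members of $K$ by binary sequences and order them
lexicographically. Then $K$ has a least element $m$, and for any total
predicate~$p$,
\[
  p(m) \iff \exists x \in K.\,\bigl(p(x) \wedge
  \forall y \in K.\,(p(y) \vee x < y)\bigr).
\]
The order is undecidable in general, because comparing two equal
sequences goes on for ever. But if the formula is evaluated from left
to right, then $x$ is compared with $y$ only when $p(x)$ is true and
$p(y)$ is false. In that case the two codes differ, and the comparison
terminates. So we can compute every total predicate at~$m$, and this
is enough to compute~$m$ (Section~\ref{sec:least}). One choice of codes
now gives the search algorithm, and a second gives the remaining four
properties (Section~\ref{sec:main}).

Sections~\ref{sec:background} and~\ref{sec:definitions} fix the model
and the definitions, and the proof occupies
Sections~\ref{sec:coding}--\ref{sec:main}. Apart from basic facts
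about the model, its only prerequisite is the Kleene--Kreisel density
theorem, which \cite{E08} also assumes. In Section~\ref{sec:technical}
we compare the two proofs, recover compactness, and, for completeness,
prove the form of density that we use.

\medskip\noindent\textbf{Related work.}
The theorem and the notions it involves are due to
Escard\'o~\cite{E07,E08}, and the proof in \cite{E08} is the closest
to ours that we know. We take three ideas from it: coding a functional
by its values on a dense sequence, selecting the leftmost member of a
set of sequences, and applying first continuity and then monotonicity
of the quantifier, as in the proof of its Lemma~5.5(1). The relation
between search and compactness is also treated in the book of Longley
and Normann~\cite{LN}, with which we have not made a detailed
comparison. Recently Escard\'o and Icleanu~\cite{EI} have reproved the
compactness step without domains. They also show that, in several
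categories of spaces, the boolean quantifier is continuous iff every
decreasing sequence of non-empty clopen sets has a common point; our
Lemma~\ref{exists} is a fact of this kind. Lemma~\ref{describe} is a
version of definition by description, in the spirit of
Taylor~\cite{Taylor}; see also \cite[Section~8.2]{E08}. What we believe
to be new is the use of the above formula to compute least elements at
higher types, and the derivation of the whole theorem from it.

\section{Background} \label{sec:background}

\subsection{Domains and programs}

The model is that of \cite{E08}: effectively given Scott domains, with
$(D \to D')$ the domain of all continuous maps. Computable maps are
closed under $\lambda$-definition and recursion. We use the flat
domains $\B=\{0,1,\bot\} \subseteq \pN = \N \cup \{\bot\}$, with $1$
for truth, and their countable powers $\B^\omega \subseteq
\pN^\omega$. A \emph{predicate} on $D$ is an element of $(D \to \B)$.

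Negation and the tests $=$ and $\ne$ on flat domains are strict.
Conjunction and disjunction are evaluated from the left:
\[
  a \wedge b = \text{if $a$ then $b$ else $0$}, \qquad
  a \vee b = \text{if $a$ then $1$ else $b$}.
\]
In particular $0 \wedge \bot = 0$ and $1 \vee \bot = 1$. We write
$\mu i.\,q(i)$ for the usual sequential search for the least $i$ with
$q(i)=1$. For sequences, $b * \alpha$ is $\alpha$ prefixed by~$b$, and
$\alpha \oplus \beta$ is the sequence of truth values $\alpha_i \ne
\beta_i$. We put $\alpha_\bot = \bot$.

\subsection{Total functionals}

The simple types are generated from $o$ and $\iota$ by $\times$
and~$\to$. They denote domains $D_\sigma$, starting from $D_o = \B$
and $D_\iota = \pN$. At these two ground types, the \emph{total}
elements are those other than $\bot$, and \emph{total equivalence}
$\sim$ is equality of total elements. Both notions are defined
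componentwise for pairs and sequences. Thus the total elements of
$\B^\omega$ form the Cantor space $2^\omega$, those of $\pN^\omega$
form the Baire space~$\N^\omega$, and $\sim$ is equality on both. A
function is total if it preserves totality, and $f \sim g$ means that
$f(a) \sim g(b)$ whenever $a \sim b$.

It is standard \cite{Berger,Plotkin} that $\sim$ relates only total
elements, that it is an equivalence relation on them, and that
\begin{equation} \label{meet}
  x \sim y \iff \text{the meet $x \sqcap y$ is total.}
\end{equation}
Reflexivity at function types says that total functions
preserve~$\sim$. We need the density theorem of Kleene~\cite{Kleene}
and Kreisel~\cite{Kreisel} (see \cite{Berger} for domains) only in the
following weak form.

\begin{thm}[Density] \label{density}
  For every type $\sigma$ there is a computable sequence $d \in
  D_\sigma^\omega$ of total elements such that any total predicate
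  that holds at some total element holds at some~$d_i$.
\end{thm}

\section{Exhaustible, searchable and entire sets}
\label{sec:definitions}

We recall the relevant notions from \cite{E08}. Let $K$ be a subset of
a domain~$D$.

\begin{defi}
  A predicate $p$ is \emph{defined on $K$} if $\bot \notin p(K)$.
  \begin{enumerate}
  \item A \emph{quantification functional} for $K$ is a continuous map
    $\forall_K \colon (D \to \B) \to \B$ that sends each $p$ defined
    on $K$ to $1$ if $p$ holds throughout~$K$, and to $0$ otherwise.
    If there is a computable one, $K$ is \emph{exhaustible}.
  \item A \emph{selection functional} for $K$ is a continuous map $\e
    \colon (D \to \B) \to D$ that sends each $p$ defined on $K$ to a
    member of~$K$, which satisfies $p$ if any member of $K$ does. If
    there is a computable one, $K$ is \emph{searchable}.
  \end{enumerate}
\end{defi}

In programs, $\forall x \in K.\,p(x)$ stands for $\forall_K(p)$, and
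$\exists x \in K.\,p(x)$ for $\neg\forall_K(\lambda x.\neg p(x))$.
These have their intended values whenever $p$ is defined on~$K$, even
if $p$ is neither total nor computable. Nothing is promised for
other~$p$.

\begin{defi}
  A set of total elements is \emph{entire} if it is a union of
  $\sim$-classes. Let $K \subseteq D$ and $L \subseteq D'$ be entire.
  \begin{enumerate}
  \item The \emph{entire image} of $K$ under a total map $f$ is the
    closure of $f(K)$ under~$\sim$.
  \item $K$ and $L$ are \emph{computably homeomorphic up to total
    equivalence} if there are total computable $f \colon D \to D'$ and
    $g \colon D' \to D$ with $g(f(x)) \sim x$ for $x \in K$ and
    $f(g(y)) \sim y$ for $y \in L$, which map $K$ and $L$ into each
    other.
  \item $K$ is a \emph{computable retract up to total equivalence} if
    some computable $r \colon D \to D$ maps every total element into
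    $K$ and has $r(x) \sim x$ for $x \in K$.
  \item $K$ is \emph{co-semi-decidable} if some computable $\chi
    \colon D \to \{\bot,\top\}$ satisfies $\chi(x)=\top \iff x \notin
    K$ for all total~$x$.
  \end{enumerate}
\end{defi}

\begin{lem} \label{respect}
  A predicate $p$ defined on an entire set $K$ takes equal values at
  equivalent members of~$K$.
\end{lem}
\begin{proof}
  Let $x \sim y$ in $K$ and $z = x \sqcap y$. By (\ref{meet}), $z$ is
  total and $z \sim x$, so that $z \in K$. Hence $p(z) \ne \bot$, and
  $p(x)=p(z)=p(y)$ by monotonicity.
\end{proof}

\section{Coding and describing total elements} \label{sec:coding}

We need two inductions on types, neither of which involves exhaustible
sets. The first says that countably many total predicates suffice to
tell total elements apart.

\begin{lem} \label{code}
  For every type $\sigma$ there is a total computable $P \colon
  D_\sigma \to \B^\omega$ such that, for all total $x$ and $y$, we
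  have $P(x)=P(y)$ iff $x \sim y$.
\end{lem}
\begin{proof}
  The ``if'' part holds for any total $P$. At ground types let
  $P(x)_i = (x=i)$, and at product types interleave the codes of the
  two components. At type $\sigma \to \tau$ let
  \[
    P(f)_{\langle i,j \rangle} = P(f(d_i))_j,
  \]
  where $d$ is the dense sequence of type $\sigma$ and $\langle -,-
  \rangle$ is a computable pairing bijection. Suppose that $f$ and $g$
  are total and $P(f)=P(g)$. For each~$j$, the total predicate
  $\lambda a.\,P(f(a))_j \ne P(g(a))_j$ fails at every $d_i$, and
  hence at every total~$a$. By the induction hypothesis, $f(a) \sim
  g(a) \sim g(b)$ whenever $a \sim b$. So $f \sim g$.
\end{proof}

The second says that a total element can be computed from the values
that \emph{all} total predicates take at it.

\begin{lem} \label{describe}
  For every type $\sigma$ there is a computable functional
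  \[ \Delta \colon ((D_\sigma \to \B) \to \B) \to D_\sigma \]
  such that $\Delta(\Phi) \sim m$ whenever $m$ is total and
  $\Phi(p)=p(m)$ for all total~$p$.
\end{lem}
\begin{proof}
  Write $\Phi_u = \lambda p.\,\Phi(p \circ u)$. If $\Phi$ and $m$ are
  as stated and $u$ is a total map, then $\Phi_u(p)=p(u(m))$ for all
  total~$p$. Define
  \[
    \Delta(\Phi) =
    \begin{cases}
      \Phi(\lambda x.x) & \text{at type $o$,} \\
      \mu v.\,\Phi(\lambda x.\,x=v) & \text{at type $\iota$,} \\
      (\Delta(\Phi_{\pi_1}),\Delta(\Phi_{\pi_2})) &
        \text{at product types,} \\
      \lambda a.\,\Delta(\Phi_{\lambda f.f(a)}) &
        \text{at function types.}
    \end{cases}
  \]
  The first two clauses give $m$. The third is correct by the
  induction hypothesis, as the projections $\pi_1,\pi_2$ are total.
  For the last, if $a \sim b$ then evaluation at $a$ is total, and the
  induction hypothesis gives $\Delta(\Phi)(a) \sim m(a) \sim m(b)$.
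\end{proof}

\section{Least elements of exhaustible sets} \label{sec:least}

Throughout this section, $K \subseteq D = D_\sigma$ is a non-empty
entire set with a quantification functional~$\forall_K$. Binary
sequences, and binary words of equal length, are ordered
lexicographically.

\begin{defi}
  A \emph{ranking} of $K$ is a continuous map $c \colon D \to
  \B^\omega$ such that $c(K) \subseteq 2^\omega$ and, for all $x,y \in
  K$, we have $c(x)=c(y)$ iff $x \sim y$. We call $c(x)$ the
  \emph{rank} of~$x$.
\end{defi}

We first show that least elements exist, with no attempt to compute
them.

\begin{lem} \label{exists}
  For any ranking $c$, some member of $K$ has least rank.
\end{lem}
\begin{proof}
  Let $w_n$ be the least word of length $n$ that begins a sequence in
  $c(K)$. Truncation preserves the order, so $w_n$ is a prefix of
  $w_{n+1}$. The sequence $\beta$ with these prefixes is a lower bound
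  of $c(K)$, and it suffices to show that $\beta \in c(K)$. Suppose
  not, and for $b \in \{\bot,0\}$ consider the predicates
  \[
    q_n^b(x) = (c(x)_0 \ne \beta_0) \vee \dots \vee
    (c(x)_{n-1} \ne \beta_{n-1}) \vee b.
  \]
  The $q_n^\bot$ form an increasing chain whose join has value $1$
  throughout~$K$. So $\forall_K$ sends the join to~$1$, and by
  continuity $\forall_K(q_n^\bot)=1$ for some~$n$. By monotonicity,
  $\forall_K(q_n^0)=1$. But $q_n^0$ is defined on~$K$, and it fails at
  a member of $K$ whose rank begins with~$w_n$, which is a
  contradiction.
\end{proof}

Sequences can be compared by looking for their first difference:
\[
  (\alpha \prec \beta) = \beta_{\mu i.\,\alpha_i \ne \beta_i}.
\]
For \emph{distinct} $\alpha,\beta \in 2^\omega$, this program
terminates and tells whether $\alpha < \beta$.

\begin{prop} \label{least}
  Define $\least_K \colon (D \to \B^\omega) \to D$ by $\least_K(c) =
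  \Delta(\Phi)$, where
  \[
    \Phi(p) = \exists x \in K.\,\bigl(p(x) \wedge
    \forall y \in K.\,(p(y) \vee c(x) \prec c(y))\bigr).
  \]
  If $c$ is a ranking of $K$, then $\least_K(c)$ is a member of $K$ of
  least rank.
\end{prop}
\begin{proof}
  Let $m \in K$ have least rank, and let $p$ be total. If $x,y \in K$
  satisfy $p(x)=1$ and $p(y)=0$, then $x \not\sim y$, so $c(x) \ne
  c(y)$, and the comparison $c(x) \prec c(y)$ terminates. Hence, for
  each $x \in K$ with $p(x)=1$, the predicate under the inner
  quantifier is defined on~$K$. Therefore so is the predicate under
  the outer one, and $\Phi(p)$ is the truth value of the statement
  \begin{quote}
    some $x \in K$ at which $p$ holds has smaller rank than every $y
    \in K$ at which $p$ fails.
  \end{quote}
  If $p(m)=1$, this is true with $x=m$. If $p(m)=0$, then $y=m$
  refutes every choice of~$x$. Thus $\Phi(p)=p(m)$, and
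  Lemma~\ref{describe} gives $\least_K(c) \sim m$. It follows that
  $\least_K(c)$ belongs to the entire set $K$ and has the same rank
  as~$m$.
\end{proof}

\section{Searchability of exhaustible sets} \label{sec:main}

It remains to choose the rankings. To search, we put the members that
satisfy the predicate first. To retract, we put first the members whose
codes are nearest to a given sequence, as in the familiar retraction of
the Cantor space onto a closed subset.

\begin{thm}[Escard\'o] \label{main}
  Let $\sigma$ be any simple type and let $K \subseteq D_\sigma$ be
  non-empty, entire and exhaustible. Then $K$ is
  \begin{enumerate}
  \item searchable,
  \item a computable entire image of the Cantor space,
  \item computably homeomorphic, up to total equivalence, to an entire
    exhaustible subset of~$\pN^\omega$,
  \item a computable retract up to total equivalence, and
  \item co-semi-decidable.
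  \end{enumerate}
  All the witnessing maps are obtained from any quantification
  functional for $K$ by computable functionals that depend only
  on~$\sigma$.
\end{thm}
\begin{proof}
  With $P$ as in Lemma~\ref{code}, define
  \[
    \e(p) = \least_K(\lambda x.\,(\neg p(x)) * P(x)), \qquad
    E(\alpha) = \least_K(\lambda x.\,\alpha \oplus P(x)).
  \]
  For $p$ defined on $K$, the first argument of $\least_K$ is a
  ranking by Lemmas~\ref{code} and~\ref{respect}. For $\alpha \in
  2^\omega$, so is the second, because $\alpha \oplus -$ is a bijection
  of~$2^\omega$. If moreover $\alpha = P(x)$ with $x \in K$, then $x$
  has rank $000\ldots$, the least possible. So Proposition~\ref{least}
  gives
  \begin{equation} \label{section}
    E(2^\omega) \subseteq K, \qquad
    E(P(x)) \sim x \quad \text{for all $x \in K$.}
  \end{equation}

  (1): By Proposition~\ref{least}, $\e(p)$ is a member of $K$ of least
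  rank. If some member of $K$ satisfies~$p$, then its rank begins
  with~$0$. Hence so does that of $\e(p)$, which means that
  $p(\e(p))=1$.

  (2): By (\ref{section}), the map $E$ is total and $K$ is the entire
  $E$-image of~$2^\omega$.

  (3): The set $L = P(K) \subseteq \N^\omega$ is entire, as $\sim$ is
  equality on $\N^\omega$, and it has the quantification functional
  $\forall_L(q) = \forall_K(q \circ P)$. Take $f=P$ and $g(\alpha) =
  E(\lambda i.\min(\alpha_i,1))$. Both are total, and $g$ agrees with
  $E$ on~$L$. For $x \in K$ we have $g(P(x)) \sim x$
  by~(\ref{section}), and hence also $P(g(P(x)))=P(x)$.

  (4): By (\ref{section}), we can take $r = E \circ P$.

  (5): As $K$ is entire, a total $x$ belongs to $K$ iff $r(x) \sim x$.
  Hence $x \notin K$ iff the search $\mu i.\,P(r(x))_i \ne P(x)_i$
  terminates.

  Finally, each of these maps is given by a $\lambda$-term in the
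  variable $\forall_K$ and in computable constants that depend only
  on~$\sigma$. Abstracting the variable gives the claimed uniformity.
\end{proof}

\section{Technical remarks} \label{sec:technical}

\subsection{Comparison with the original proof}

For a set $K$ of type $\tau \to \iota$, our algorithm unfolds to
\[
  \least_K(c)(a) = \mu v.\,\exists f \in K.\,\bigl(f(a)=v \wedge
  \forall g \in K.\,(g(a)=v \vee c(f) \prec c(g))\bigr).
\]
The corresponding algorithm of \cite{E08} looks for an $n$ such that
all members of $K$ with prescribed values at $d_0,\dots,d_{n-1}$ agree
at~$a$. Its termination (Lemma~6.4 there) is deduced from
Kleene--Kreisel compactness (Lemma~5.5). This in turn uses the
extension of clopen sets to total predicates by dense injectivity
(Lemma~2.5), and a comparison of the compact sets of a Kleene--Kreisel
space with those of its zero-dimensional reflection (Lemma~2.6), which
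rests on Hyland's characterization by compactly generated spaces
(Lemma~2.4). Of this chain, we retain only the
continuity-and-monotonicity step in Lemma~\ref{exists}.

The original proof also passes through four cases, namely $\pN$,
$\pN^\omega$, the types $\tau \to \iota$ and arbitrary types. It has
separate constructions for selecting a branch of a tree, for retracting
onto the branches, for mapping the Cantor space onto them, and for
turning a branch back into a functional. Here the two inductions of
Section~\ref{sec:coding} take care of the types, and $\least_K$
replaces all four constructions.

\subsection{Compactness of exhaustible sets}

The Kleene--Kreisel space of type $\sigma$ is the quotient by $\sim$ of
the total elements of $D_\sigma$ under the relative Scott topology. Let
$K$ be any non-empty set of total elements with a quantification
functional, computable or not. By Lemma~\ref{respect}, the same
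functional serves for the closure of $K$ under~$\sim$. The proof of
(\ref{section}) used only continuity of this functional. So the image
of $K$ in the Kleene--Kreisel space is a continuous image of the Cantor
space, and hence is compact. This is \cite[Lemma~5.5(1)]{E08}.

\subsection{A proof of density}

To show that little is hidden in Theorem~\ref{density}, we include a
proof. It is a domain-theoretic rendering of a known argument,
Normann's method of $n$-th approximations (see~\cite{Petrakis}).

Fix $n \in \N$ and define maps $\delta,t \colon D_\sigma \to D_\sigma$
by induction on~$\sigma$. At type $o$ both are the identity. At type
$\iota$ both are strict and fix $0,\dots,n$, and larger numbers are
sent to $\bot$ by $\delta$ and to $n$ by~$t$. They act componentwise on
pairs, and on functions by
\[
  \delta(f) = \delta \circ f \circ \delta, \qquad
  t(f) = t \circ f \circ t.
\]
By induction, $\delta \sqsubseteq t$, and as $n$ grows the maps
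$\delta$ form an increasing chain whose join is the identity.

Next let $F_\sigma$ be the finite set denoted by $\sigma$ in the full
set-theoretic hierarchy over $F_o=\{0,1\}$ and $F_\iota=\{0,\dots,n\}$.
Define computable maps $e \colon (F_\sigma)_\bot \to D_\sigma$ and $k
\colon D_\sigma \to (F_\sigma)_\bot$, where $(F_\sigma)_\bot$ is the
flat domain. At ground types $e$ is the inclusion and $k=t$. They act
componentwise on pairs, and on functions by
\[
  e(\varphi) = e \circ \varphi \circ k, \qquad k(f) = k \circ f \circ e.
\]
Here $e$ and $\varphi$ are extended strictly, and a pair or finite
table with an undefined entry counts as~$\bot$. By induction, $e$ and
$k$ preserve totality, and $e \circ k \sim t$. For the function step of
the latter, note that $e(k(f)) = (e \circ k) \circ f \circ (e \circ k)$
on total arguments whenever $f$ is total.

The construction is uniform in~$n$, so the total elements $e(a)$, for
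all $n$ and all $a \in F_\sigma$, can be listed as a computable
sequence~$d$. Suppose that $p$ and $x$ are total and $p(x)=1$. By
continuity, $p(\delta(x))=1$ for some~$n$. Then $p(t(x))=1$ by
monotonicity, and $p(e(k(x)))=1$ because $p$ preserves~$\sim$. As
$e(k(x))$ occurs in~$d$, this proves Theorem~\ref{density}. \qed

\section{Concluding remark on the role of topology}

Topology remains the reason to expect the theorem: a continuous map
from a non-empty compact space to the Cantor space attains a minimum.
But this is the only consequence of compactness that the proof needs,
and it can be read off directly from the continuity of the quantifier.
Once the minimum is known to exist, the quantifier computes it from its
order-theoretic definition.

\end{document}
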